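\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pbar}{\overline{p}}

\begin{document}

\title{Persistence of iterated partial sums via a cycle lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n$ be a random walk with integrable, zero-mean steps $X_i$, and let
$p_n$ be the probability that $S_1+\cdots+S_k<0$ for all $1\le k\le n$.
We give a short proof of the upper and lower bounds of Dembo and Gao on
$p_n$. Placing the steps on a cycle produces an exact identity from which
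both bounds are read off. In particular,
$$
p_n\le\sqrt{\frac{\EE|S_{n+1}|}{(n+1)\EE|X_1|}}\,,
$$
with constant one and without symmetry. The same cycle lemma also shows
that this bound has the right order whenever the negative part of $X_1$ is
square integrable.
\end{abstract}

\section{Introduction}

A persistence probability is the probability that a process stays below a
given level for a long time. For random walks such probabilities are
governed by the exact identities of fluctuation theory, many of which come
from cyclically shifting the steps \cite{Spitzer,Takacs}. For processes
with stronger dependence, identities are scarce and even the order of decay
is often unknown (see the survey \cite{AS}).

Here we consider iterated partial sums. Throughout, $\{X_i\}$ are i.i.d.\
with $\EE X_1=0$ and $0<\EE|X_1|<\infty$, and
$$
S_n=\sum_{i=1}^nX_i\,,\qquad
S_n^{(2)}=\sum_{k=1}^nS_k=\sum_{i=1}^n(n+1-i)X_i\,,
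$$
with $S_0=S_0^{(2)}=0$. We write $x^\pm=\max(\pm x,0)$, set
$p_0=\pbar_0=1$, and for $n\ge1$ let
$$
p_n=\PP\Big(\max_{1\le k\le n}S_k^{(2)}<0\Big)\,,\qquad
\pbar_n=\PP\Big(\max_{1\le k\le n}S_k^{(2)}\le0\Big)\,.
$$
These probabilities will be compared with the square root of
$$
\rho_n:=\frac{\EE|S_{n+1}|}{(n+1)\EE|X_1|}
=\frac{\EE S_{n+1}^-}{(n+1)\EE X_1^-}\,.
$$

Sinai \cite{Sinai} found that $p_n\asymp n^{-1/4}$ for the simple random
walk; Berger and B\'ethencourt \cite{BB} have a short proof of this case.
Vysotsky \cite{Vysotsky} treated further special step distributions, and
Aurzada and Dereich \cite{AD} obtained the rate up to logarithmic factors
under an exponential moment. Dembo and Gao \cite{DG} proved that
$p_n=O(\sqrt{\rho_n})$ for every step distribution, and that
$p_n\asymp\sqrt{\rho_n}$ under the condition stated next. The later version
of their paper, written with Ding \cite{DDG}, has the same upper bound. It
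obtains the lower bound when $X_1^-$ is bounded or $\EE X_1^2<\infty$, by a
longer argument in the second case. Exact asymptotics under $2+\delta$
moments are due to Denisov and Wachtel \cite{DW}, who use potential theory
and strong approximation.

\medskip\noindent
{\bf Decay assumption} (\cite{DG}). Let $G(t)=\PP(-X_1>t)$. There are
$r>0$, $\theta>1/r$ and $K,L\in[0,\infty)$ such that, with $q=G(r)$,
\begin{equation}\label{decay}
G(s+t)\le K\,G(s)G(t)+L\,q^{\theta(s+t)}\qquad\text{for all }s,t>0\,.
\end{equation}

Our purpose is to give a simpler proof of the main theorem of \cite{DG},
which we obtain in the following form.

\begin{theorem}\label{thm-main}
For every $n\ge0$,
\begin{equation}\label{upper}
\pbar_n\le\sqrt{\rho_n}\qquad\text{and}\qquad
\sum_{k=0}^np_k\,\pbar_{n-k}\le\pi\,\frac{\EE|S_{n+1}|}{\EE|X_1|}\,.
\end{equation}
Under the decay assumption there is an explicit constant
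$c_2\in[1,\infty)$, given in \eqref{c2}, such that for every $n\ge0$,
\begin{equation}\label{lower}
\sum_{k=0}^np_k\,p_{n-k}\ge\frac1{c_2}\,\frac{\EE|S_{n+1}|}{\EE|X_1|}
\end{equation}
and
\begin{equation}\label{two-side}
\sqrt{\frac{\rho_n}{2c_2}}\le p_n\le\sqrt{\rho_n}\,.
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{DG} the place of $\pi$ is taken by $c_1^2$, where
$c_1\le6\sqrt{30}$ in general and $c_1=2$ for symmetric steps, and the
two-sided bound is
$(4c_1c_2)^{-1}\sqrt{\rho_n}\le p_n\le c_1\sqrt{\rho_n}$.
Theorem \ref{thm-main} gives all of these statements with
$c_1=\sqrt\pi<2$, for symmetric and non-symmetric steps alike. Our $c_2$ is
a function of $K,L,\theta,r$ and $q$. The constant in \cite{DG} is denoted
$c_2(K,L,\theta,r)$, but its formula involves $q$ as well, and this cannot
be avoided (Remark \ref{rem-q}).
\end{remark}

The theorem is derived from a single identity. For $n\ge0$ define
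$$
\Phi(y_1,\ldots,y_n)=\max_{0\le j\le n}\ \frac1{j+1}\sum_{i=1}^j(j+1-i)y_i\,.
$$
This function is non-negative (take $j=0$) and non-decreasing in each
argument, and appending further arguments on the right can only increase
it. Reading the same $n$ steps forwards and backwards, put
$$
U_n=\Phi(X_1,\ldots,X_n)=\max_{0\le j\le n}\frac{S_j^{(2)}}{j+1}\,,\qquad
V_n=\Phi(X_n,\ldots,X_1)\,.
$$
Then $\PP(U_n=0)=\PP(V_n=0)=\pbar_n$.

\begin{proposition}\label{prop-id}
For every $n\ge0$,
\begin{equation}\label{identity}
\EE\big[(X_{n+1}+U_n+V_n)^-\big]=\frac{\EE S_{n+1}^-}{n+1}\,.
\end{equation}
\end{proposition}

The upper bound on $\pbar_n$ comes from restricting the left side to the
event $\{U_n=V_n=0\}$. The lower bound comes from letting $U_n$ and $V_n$
see only disjoint sets of steps, which makes them independent.

\begin{remark}
With $\max_{0\le j\le n}S_j$ in place of $U_n+V_n$, \eqref{identity} is a
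form of Kac's formula for the expected maximum of a random walk
\cite{Kac,Spitzer}. The function $\Phi$, and the idea of adding a linear
term to $S^{(2)}$ and following the location of the maximum as the slope
varies, are from \cite{DG}. Related arguments with slopes of convex
minorants appear in \cite{Molchan,AB}. The new ingredient is to do this on
a cycle, where the total change of slope is known exactly and all sites
have the same law. On an interval, as in \cite{DG,DDG}, the endpoints need
separate treatment, and the total change of slope must be estimated from
below and from above (the latter by the maximal inequalities of Ottaviani
and Montgomery-Smith). Bounds on $p_n$ must then be extracted from bounds
on a convolution. None of these steps is needed here.
\end{remark}

Sections \ref{sec-id} and \ref{sec-main} contain the whole proof of
Theorem \ref{thm-main}. The one result they quote is Harris's inequality
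\cite{Harris,EPW}: two decreasing events determined by the same finite
family of independent real random variables are non-negatively correlated.
Section \ref{sec-ext} is a supplement, in which the same cycle lemma gives
more.

\begin{proposition}\label{prop-ext}
If $\EE[(X_1^-)^2]<\infty$, then \eqref{lower} and \eqref{two-side} hold
with a finite $c_2$ depending only on the law of $X_1$.
\end{proposition}

This hypothesis is weaker than the decay assumption (integrate
\eqref{decay} over $s$ and $t$) and than each of the hypotheses for the
lower bound in \cite{DDG}. In particular, it recovers the result of
\cite{DDG} that $p_n\asymp n^{-1/4}$ whenever $\EE X_1^2<\infty$.

\section{Proof of Proposition \ref{prop-id}}\label{sec-id}

We begin with a deterministic statement.

\begin{lemma}[Cycle lemma]\label{lem-cycle}
Suppose the second differences $x_k=f(k+1)-2f(k)+f(k-1)$ of
$f:\ZZ\to\RR$ are $N$-periodic. Let $\sigma=x_1+\cdots+x_N$ and
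$$
a_k=\max_{1\le j\le N}\frac{f(k+j)-f(k)}{j}\,,\qquad
b_k=\min_{1\le j\le N}\frac{f(k)-f(k-j)}{j}\,.
$$
Then $\sum_{k=1}^N(a_k-b_k)^-=\sigma^-$.
\end{lemma}

\begin{proof}
The function $h(k)=f(k+N)-f(k)$ is affine with slope $\sigma$, because
$h(k+1)-h(k)=x_{k+1}+\cdots+x_{k+N}$. Taking $j=N$ gives
$a_k-b_k\ge(h(k)-h(k-N))/N=\sigma$, which settles the case $\sigma\ge0$.

Let $\sigma<0$ and $I_k=\{t:a_k\le t\le b_k\}$, so that $I_k$ has length
$|I_k|=(a_k-b_k)^-$. Shifting a chord of $f$ by $N$ adds $\sigma$ to its
slope, hence $I_{k+N}=I_k+\sigma$. For $t\in\RR$ let $g(j)=f(j)-tj$. By
definition, $t\in I_k$ if and only if $k$ maximizes $g$ on $[k-N,k+N]$.
Such a $k$ maximizes $g$ on all of $\ZZ$. Indeed, $g(j+N)-g(j)=h(j)-tN$
decreases in $j$, so $g(k\pm N)\le g(k)$ implies that $g(j+N)\le g(j)$ for
all $j\ge k$ and $g(j-N)\le g(j)$ for all $j\le k$.

Since $h$ has negative slope, $g(j)\to-\infty$ as $|j|\to\infty$. Thus $g$
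has a maximizer for every $t$, and the intervals $I_k$, $k\in\ZZ$, cover
$\RR$. Two of them share at most one point, since $g(k)=g(k')$ with
$k\ne k'$ determines $t$. So the translates of $I_1\cup\cdots\cup I_N$ by
multiples of $\sigma$ partition $\RR$ up to a null set, and therefore
$|I_1|+\cdots+|I_N|=|\sigma|$.
\end{proof}

Now take $N=n+1$, let $(x_k)_{k\in\ZZ}$ be the periodic extension of
$X_1,\ldots,X_N$, and let $f$ have these second differences. Summing twice,
for $j\ge1$,
\begin{equation}\label{taylor}
f(k\pm j)-f(k)=j\,[f(k\pm1)-f(k)]+\sum_{i=1}^{j-1}(j-i)\,x_{k\pm i}\,.
\end{equation}
Divide by $j$, maximize over $1\le j\le N$, and add the results for the two
signs. This gives
$$
a_k-b_k=x_k+\Phi(x_{k+1},\ldots,x_{k+n})+\Phi(x_{k-1},\ldots,x_{k-n})\,.
$$
For $k=N$ the right side is $X_{n+1}+U_n+V_n$, and by cyclic invariance its
law does not depend on $k$. Taking expectations in Lemma \ref{lem-cycle}
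yields \eqref{identity}. \qed

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

The right side of \eqref{identity} equals $\rho_n\EE X_1^-$. We also use
that $p_n$ is non-increasing in $n$ and that, by Jensen's inequality,
$\EE|S_n|$ is non-decreasing.

\subsection{Upper bound}

The events $\{U_n=0\}$ and $\{V_n=0\}$ are decreasing in
$(X_1,\ldots,X_n)$, and the pair is independent of $X_{n+1}$. By
\eqref{identity} and Harris's inequality,
$$
\rho_n\,\EE X_1^-\ \ge\ \EE X_{n+1}^-\cdot\PP(U_n=V_n=0)
\ \ge\ \EE X_1^-\cdot\pbar_n^{\,2}\,.
$$
Hence $p_n\le\pbar_n\le\sqrt{\rho_n}$. This gives \eqref{upper}, because
$$
\sum_{k=0}^n\sqrt{\rho_k\rho_{n-k}}
\le\frac{\EE|S_{n+1}|}{\EE|X_1|}\sum_{k=0}^n\frac1{\sqrt{(k+1)(n+1-k)}}
$$
and the last sum is at most $\int_0^{n+1}dx/\sqrt{x(n+1-x)}=\pi$.

\subsection{Lower bound}

It suffices to show that
\begin{equation}\label{termwise}
\rho_n\le c_2\,p_k\,p_{n-k}\qquad\text{for all }0\le k\le n\,.
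\end{equation}
Summing over $k$ then gives \eqref{lower}, while
$c_2\,p_n^2\ge\rho_{2n}\ge\rho_n/2$ gives the left half of
\eqref{two-side}. The way we use the decay assumption to prove
\eqref{termwise} is a condensed form of the computation in \cite{DG}.

First, for all $k\ge0$ and $j\ge1$,
\begin{equation}\label{start}
\EE\,G(U_k)\le p_k\qquad\text{and}\qquad q^j\,\PP(U_k\le jr)\le p_k\,.
\end{equation}
To see this, let $W=\Phi(X_{j+1},\ldots,X_{j+k})$, a copy of $U_k$, and
suppose that $X_1,\ldots,X_j$ and $S_j+W$ are all negative. Then
$S_1^{(2)},\ldots,S_j^{(2)}$ are negative, and so is
$S_{j+i}^{(2)}\le(i+1)(S_j+W)$ for $1\le i\le k$. This event therefore has
probability at most $p_{j+k}\le p_k$. For $j=1$ its probability is
$\EE\,G(U_k)$, and for every $j$ it contains the event
$\{X_1,\ldots,X_j<-r,\ W\le jr\}$.

Next, note that $q<1$ and set
\begin{equation}\label{c2}
C=\max(K,L+1)\,,\qquad\kappa=1+\frac1{q-q^{\theta r}}\,,\qquad
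c_2=C^2\kappa^3\,,
\end{equation}
and $w(t)=G(t)+q^{\theta t}$. (If $q=0$, take $\kappa=1$ and $w=G$, and
omit the terms containing $q$ below.) By \eqref{decay} and right
continuity, $w(s+t)\le C\,w(s)w(t)$ for all $s,t\ge0$. By \eqref{start},
and since $qr\le\EE X_1^-$,
\begin{align*}
\EE\,w(U_k)&\le p_k+\sum_{j\ge1}q^{\theta r(j-1)}\,\PP(U_k\le jr)
\le\kappa\,p_k\,,\\
\int_0^\infty w(u)\,du&\le\EE X_1^-+\frac r{1-q^{\theta r}}
\le\kappa\,\EE X_1^-\,.
\end{align*}

Finally, $U_n\ge U_k$ and $V_n\ge U':=\Phi(X_n,\ldots,X_{k+1})$, where $U'$
is a copy of $U_{n-k}$ independent of $U_k$. Since
$\EE(X_1+y)^-=\int_0^\infty G(y+u)\,du$ and $G\le w$, the identity
\eqref{identity} gives
\begin{align*}
\rho_n\,\EE X_1^-&\le\int_0^\infty\EE\,w(U_k+U'+u)\,du\\
&\le C^2\,\EE\,w(U_k)\,\EE\,w(U')\int_0^\infty w(u)\,du
\ \le\ c_2\,p_k\,p_{n-k}\,\EE X_1^-\,.
\end{align*}
This is \eqref{termwise}, and the theorem is proved. \qed

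\begin{remark}\label{rem-q}
No constant in \eqref{lower} can depend on $K,L,\theta,r$ alone. For
integers $\ell\ge3$ and $m\ge7$, let $X_1$ equal $-m\ell^2$ with
probability $1/(m\ell^2)$, equal $v$ with probability $1/m$, and equal $-2$
otherwise, where $v\in(0,3m]$ makes the mean zero. Then $\EE|X_1|\le6$.
Once $m$ is large in terms of $\ell$, \eqref{decay} holds with $K=0$,
$L=\theta=2$, $r=1$ and $q=1-1/m$. Conditioned to avoid the value
$-m\ell^2$, a step has mean at least $1$ and variance $O(m)$. For
$n+1=m\ell^2$, the first $n+1$ steps all avoid this value with probability
at least $1/4$, so $\EE|S_{n+1}|\ge(n+1)/4$. The value occurs among the
first $m\ell$ steps with probability at most $1/\ell$, so Chebyshev's
inequality for $S^{(2)}_{m\ell}$, under the conditional law, gives
$p_{m\ell}=O(1/\ell)$. As $n/2\ge m\ell$, the left side of \eqref{lower} is
$O(n/\ell)$. Thus $c_2$ must be at least of order $\ell$.
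\end{remark}

\section{Proof of Proposition \ref{prop-ext}}\label{sec-ext}

Fix $n$ and let $T=U_n+V_n$, $\beta=\rho_n\EE X_1^-$ and
$\Psi(x)=\EE(x-T)^+$. The function $\Psi$ is convex, non-decreasing and
zero for $x\le0$, and \eqref{identity} says that $\beta=\EE\,\Psi(X_1^-)$.
We claim that
\begin{equation}\label{window}
\Psi(\EE S_m^-)\le m\beta\qquad\text{for all }m\ge1\,.
\end{equation}

Apply Lemma \ref{lem-cycle} with $N=n+m$ to the periodic extension of
$X_1,\ldots,X_N$, choosing $f(0)=f(1)=0$, so that $f(n+1)-f(n)=S_n$. By
\eqref{taylor}, the chords of $f$ over $[0,k]$, $1\le k\le n+1$, have slope
at most $U_n$, and the chords over $[k,n+1]$, $0\le k\le n$, have slope at
least $S_n-V_n$. Hence $[S_n-V_n,U_n]$ is a non-empty interval of length
$T-S_n$, and it contains $I_k=\{t:a_k\le t\le b_k\}$ for $1\le k\le n$. The
proof of the lemma shows that the $I_k$ overlap only in null sets (they are
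themselves null if $S_N\ge0$). So $\sum_{k=1}^n|I_k|\le T-S_n$, and by the
lemma,
$$
\sum_{k=n+1}^N|I_k|\ \ge\ \big(S_N^--T+S_n\big)^+\ \ge\ (S_N-S_n+T)^-\,.
$$
Each $|I_k|$ has mean $\EE S_N^-/N$, which is at most $\beta$ because
$S_N/N=\EE[S_{n+1}/(n+1)\mid S_N]$. The right side has mean
$\EE\,\Psi(S_m^-)$, so \eqref{window} follows from Jensen's inequality.

The Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT} states that
$\EE|S_m|\ge A\,\EE[(X_1^2+\cdots+X_m^2)^{1/2}]$ for an absolute constant
$A>0$. By Cauchy--Schwarz, $\EE S_m^-\ge c\sqrt m$ with $c=A\,\EE X_1^-$.
Taking $m=\lceil x^2/c^2\rceil$ in \eqref{window}, we get
$\Psi(x)\le2\beta x^2/c^2$ for all $x\ge c$.

We finish by absorbing the contribution of large negative steps, a device
also used in \cite{DDG}. Pick any $r>0$ with $q=G(r)>0$, and note that the
proof of \eqref{start} did not use \eqref{decay}. Choose an integer $j$,
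independent of $n$, so large that $R=jr\ge c$ and
$\EE[(X_1^-)^2;X_1^->R]\le c^2/4$. Then
$\beta=\EE\,\Psi(X_1^-)\le\Psi(R)+\beta/2$. With $U'$ as in Section
\ref{sec-main}, it follows that for $0\le k\le n$,
$$
\beta\le2\Psi(R)\le2R\,\PP(U_k\le R)\,\PP(U'\le R)
\le2R\,q^{-2j}\,p_k\,p_{n-k}\,.
$$
This is \eqref{termwise} with $c_2=2Rq^{-2j}/\EE X_1^-$, and \eqref{lower}
and \eqref{two-side} follow as before. \qed

\end{document}
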